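\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\GG{\mathbb G}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}
\def\L{\mathcal L}\def\M{\mathcal M}\def\B{\mathcal B}\def\D{\mathcal D}
\def\E{\mathcal E}\def\R{\mathcal R}\def\H{\mathcal H}
\def\Tr{\operatorname{Tr}}\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}\def\Op{\operatorname{Op}}
\def\eps{\varepsilon}\def\cci{C_c^\infty}\def\swq{\dot W^{1,Q}}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal kernels and the Weyl law]{Schatten properties of commutators on stratified Lie groups: optimal kernels and the Weyl law}
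\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be a stratified Lie group of homogeneous dimension $Q\ge3$. We determine all convolution kernels, among distributions, for which the commutator $[M_b,T]$ satisfies the Besov estimate in the Schatten class $\L_p$, $p>Q$, or the Sobolev estimate in $\L_{Q,\infty}$. The reverse estimates follow if the rescaled kernels do not accumulate at zero. For homogeneous kernels we find all pairs $(b,T)$ with $0\ne[M_b,T]\in\L_{Q,\infty}$, and we prove an exact Weyl law under a condition on the kernel that is necessary and sufficient. This gives the trace formula for Riesz transforms on every such group, and the full theory for rough kernels with the sharp exponent $\Omega\in L^{p'}$.
\end{abstract}
\maketitle

\section{Introduction}

In Connes' quantised calculus \cite{Con}, the differential of a function $b$ is the commutator $[M_b,T]$ of multiplication by $b$ with a singular integral. Its size is measured by its singular values $s_m$. For Riesz transforms on $\RR^d$, $d\ge2$, Janson and Wolff \cite{JW} showed that membership in $\L_p$ is a Besov condition if $p>d$ and forces $b$ to be constant if $p\le d$. Membership in $\L_{d,\infty}$ is equivalent to $\nabla b\in L^d$ \cite{RS,CST,LMSZ}, and the limit of $m^{1/d}s_m$ is computed in \cite{FSZ}. On Heisenberg groups, the Schatten estimates and a trace formula are in \cite{FLL,FLMSZ}.

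Li, Xiong and Yang \cite{LXY} treated a general stratified group of homogeneous dimension $Q\ge4$. For $b\in\mathrm{VMO}$ and a non-degenerate Calder\'on--Zygmund convolution kernel they proved:
\begin{enumerate}[(a)]
\item for $Q<p<\infty$, $[M_b,T]\in\L_p$ exactly when $b\in B_p^{Q/p}$;
\item for $p\le Q$, $[M_b,T]\in\L_p$ exactly when $b$ is constant;
\item if the kernel has more than $Q$ derivatives, $[M_b,T]\in\L_{Q,\infty}$ exactly when $b\in\swq$.
\end{enumerate}
They left the trace formula open. Hyt\"onen \cite{H1} extended (a)--(c) to metric spaces, with $b\in L^1_{\rm loc}$ and only H\"older or Dini regularity. In \cite{H2} he obtained (c) without regularity, assuming the pointwise bound $|K|\lesssim\rho^{-Q}$ and a pointwise lower bound on suitable balls. He also showed there that the upper and lower limits of $m^{1/Q}s_m$ are comparable to $\|\nabla b\|_Q$. The cases listed in \cite{H2} where an exact limit is known include no non-abelian group. On $\RR^d$, Frank \cite{Fr} recently proved a Cwikel estimate for commutators, which gives the upper bound in (c) whenever the symbol of $T$ has its gradient in $L^{d,\infty}$. His proof takes place on the Fourier side. Weyl laws on nilpotent groups for products of a function and a negative power of a hypoelliptic operator are in \cite{MSZ,Liu}.

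We answer two remaining questions: exactly which convolution kernels satisfy the upper bounds in (a) and (c), and exactly which homogeneous kernels obey the Weyl law. The kernels that occur need not be functions, so they cannot be estimated pointwise. Instead we cut the commutator into martingale differences for the block-diagonal filtration of $\B(L^2(\GG))$, and we control the square functions by a multiscale inequality of Cwikel type (Proposition \ref{multi}).

\subsection{Stratified Lie groups}
\subsubsection{Basic structures}
We refer to \cite{FS}. Let $\GG=(\RR^d,\circ)$ be a stratified group of step $\kappa$ in exponential coordinates, with origin $o$, dilations $\delta_r$ and homogeneous dimension $Q$. We assume $Q\ge3$, which excludes only $\RR$ and $\RR^2$. The first-layer coordinates are $x_1,\dots,x_{n_1}$, and $\nabla=(X_1,\dots,X_{n_1})$ consists of the corresponding left-invariant fields. A product of $|\alpha|$ of these fields is written $X^\alpha$. Let $\rho$ be the Carnot--Carath\'eodory norm and $\rho(x,y)=\rho(y^{-1}x)$. We put $L_uf(x)=f(u^{-1}x)$ and $f*k(x)=\int f(y)k(y^{-1}x)\,dy$. The Hardy--Littlewood maximal operator is $\mathbf M$.

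\subsubsection{Besov and Sobolev spaces}
Throughout, $b\in L^1_{\rm loc}(\GG)$ is complex valued. The spaces $B_p=B_p^{Q/p}$ and $\swq$ have the seminorms
\[
\|b\|_{B_p}=\Big(\iint\frac{|b(x)-b(y)|^p}{\rho(x,y)^{2Q}}\,dx\,dy\Big)^{1/p}\qquad\text{and}\qquad\|\nabla b\|_Q .
\]

\subsubsection{Singular integrals}
A \emph{kernel} is any distribution $K$ on $\GG\setminus\{o\}$, and $Tf=f*K$ off the support of $f\in\cci$. If $f,g\in\cci$ have disjoint supports, then $h_K(f,g)=\bar g\,Tf-f\,\overline{T^*g}$ is a test function of integral zero. We set
\begin{equation}\label{form}
\inner{[M_b,T]f,g}=\int b\,h_K(f,g).
\end{equation}
Thus $[M_b,T]$ has the kernel $(b(x)-b(y))K(y^{-1}x)$ off the diagonal. We say that it belongs to a Schatten class if an operator of that class represents \eqref{form}. This operator is unique, and for bounded $T$ it is the usual commutator (Lemma \ref{rigid} and Remark \ref{usual}).

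For $k\in\ZZ$ let $K^k=2^{-kQ}K(\delta_{2^{-k}}\cdot)$. We call $K$ \emph{non-degenerate} if no sequence taken from $\{K^k\}$ tends to $0$ as distributions. We call $K$ \emph{homogeneous} if it is homogeneous of degree $-Q$. Every nonzero homogeneous kernel is non-degenerate.

\subsection{Schatten classes and the Plancherel trace}
Write $\B=\B(L^2(\GG))$ and $\lambda(k)f=f*k$. Let $\M\subset\B$ be the algebra of operators commuting with all $L_u$. It carries the trace $\tau$ with $\tau(\lambda(k)^*\lambda(k))=\|k\|_2^2$. In any semifinite algebra, let $n(t,A)$ be the trace of $1_{(t,\infty)}(|A|)$, and let $\|A\|_{p,\infty}=\sup_tt\,n(t,A)^{1/p}$. This is equivalent to a norm when $p>1$. The Lorentz spaces of $\B$ and $\M$ are $\L_{p,q}$ and $L^{p,q}(\tau)$, with $\L_{p,p}=\L_p$. The subspaces on which $t^pn(t,A)\to0$ as $t\to0$ are $\L^0_{p,\infty}$ and $L^{p,\infty}_0(\tau)$. On $\RR^d$, $L^{p,q}(\tau)$ consists of the Fourier multipliers with symbol in $L^{p,q}$.

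Unless stated otherwise, $2<p<\infty$ and $q\in\{p,\infty\}$. We use two standard facts without comment. First, a linear map that is bounded at the exponents $2$ and $\infty$ is bounded at $(p,q)$ and preserves the subspaces just defined. Second, by weak-$*$ compactness, bounds in these spaces pass to distributional limits of kernels.

Fix $\omega\in\cci(B(o,2))$ with $0\le\omega\le1$ and $\omega=1$ on $B(o,1)$. Put
\[
\psi_k=\omega(\delta_{2^k}\cdot)-\omega(\delta_{2^{k+1}}\cdot),\qquad T_k=\lambda(\psi_kK),\qquad D_j=\lambda(z_jK)\quad(1\le j\le n_1).
\]
Here $\lambda(\varphi K)\in L^{p,q}(\tau)$ means that some element of this space has the convolution kernel $\varphi K$ away from $o$. If there is none, the norm is $\infty$. Define
\begin{align*}
[K]_Q&=\max_j\|D_j\|_{Q,\infty}+\sup_k2^{-k}\|T_k\|_{Q,\infty},\\
[K]_p&=\sup\Big\{\Big\|\sum_kc_k2^{-kQ/p}T_k\Big\|_p:\ c\text{ finitely supported},\ \|c\|_{\ell^p}\le1\Big\},\qquad Q<p<\infty .
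\end{align*}

\subsection{Main results}
\begin{theorem}\label{A}
For every kernel $K$ and $Q<p<\infty$,
\[
\sup_{\|b\|_{B_p}\le1}\|[M_b,T]\|_p\simeq[K]_p,\qquad
\sup_{\|\nabla b\|_Q\le1}\|[M_b,T]\|_{Q,\infty}\simeq[K]_Q .
\]
The constants do not depend on $K$.
\end{theorem}

\begin{theorem}\label{B}
Let $K$ be non-degenerate and $b\in L^1_{\rm loc}(\GG)$. The constants below may depend on $K$.
\begin{enumerate}[\rm(a)]
\item If $Q<p<\infty$ and $[K]_p<\infty$, then $\|[M_b,T]\|_p\simeq\|b\|_{B_p}$.
\item If $[K]_r<\infty$ for some $r\ge Q$, then $[M_b,T]\in\L^0_{Q,\infty}$ only for constant $b$. In particular this holds for $\L_p$, $0<p\le Q$.
\item If $[K]_Q<\infty$, then $\|[M_b,T]\|_{Q,\infty}\simeq\|\nabla b\|_Q$.
\end{enumerate}
\end{theorem}

We do not claim that non-degeneracy is necessary for inhomogeneous kernels. For homogeneous kernels the endpoint result needs no further hypothesis.

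\begin{theorem}\label{C}
Let $K$ be any homogeneous kernel.
\begin{enumerate}[\rm(a)]
\item Suppose that the form \eqref{form} is not zero. Then $[M_b,T]\in\L_{Q,\infty}$ if and only if $b\in\swq$ and $T_0,D_1,\dots,D_{n_1}\in L^{Q,\infty}(\tau)$.
\item Suppose that $T_0,D_1,\dots,D_{n_1}\in L^{Q,\infty}(\tau)$, and put $\|v\|_K=n\big(1,\sum_jv_jD_j\big)^{1/Q}$. This is a norm on $\mathbb C^{n_1}$ if $K\ne0$. The Weyl law
\begin{equation}\label{weyl}
\lim_{m\to\infty}m\,s_m([M_b,T])^Q=\int_\GG\|\nabla b(x)\|_K^Q\,dx
\end{equation}
holds for all $b\in\swq$ if and only if $T_0\in L_0^{Q,\infty}(\tau)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rough}
Let $Q\le p<\infty$ and $|K|\le\Omega\rho^{-Q}$, where $\Omega$ is homogeneous of degree $0$ and $\Omega\in L^{p'}(B(o,1))$. Then $[K]_p\lesssim\|\Omega\|_{p'}$, and $p'$ cannot be replaced by a smaller exponent. If $p=Q$ and $K$ is homogeneous, then \eqref{weyl} holds for all $b\in\swq$. In that case every continuous normalised trace on $\L_{1,\infty}$ takes the value $\int\|\nabla b\|_K^Q$ at $|[M_b,T]|^Q$.
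\end{corollary}

The last two assertions apply to the Riesz transforms, whose kernels are homogeneous and smooth. The kernels of \cite{LXY} have bounded $\Omega$. They are also non-degenerate, since each $K^k$ has one sign and size $\gtrsim1$ on a ball of fixed radius in a fixed annulus. So Theorem \ref{B} contains both main theorems of \cite{LXY}.

Sections \ref{sA}, \ref{sB} and \ref{sC} contain the proofs of the three theorems. Section \ref{sApp} treats rough kernels and examples. Some Littlewood--Paley estimates are collected in the Appendix. We identify a function with the operator of multiplication by it, and we write $\inner{f}_R$ for the mean of $f$ over $R$.

\section{Proof of Theorem \ref{A}}\label{sA}

\emph{Localisation.} We write $\Phi\odot A$ for the operator whose kernel is $\Phi(x,y)$ times that of $A$. If $\Phi(x,y)=\varphi(y^{-1}x)$, we write $\varphi\odot A$. Conjugation by dilations gives automorphisms $\Theta_t$ of $\M$ with
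\begin{equation}\label{scale}
\Theta_t\lambda(k)=\lambda(t^Qk(\delta_t\cdot)),\qquad n(a,\Theta_tg)=t^Qn(a,g).
\end{equation}
For a bounded set $E$ of positive measure, let
\[
\pi_E(A)=|E|^{-1}\int_\GG L_u^*1_EA1_EL_u\,du .
\]

\begin{lemma}\label{loc}
\begin{enumerate}[\rm(a)]
\item For $g$ affiliated with $\M$, $\|M_fg\|_p\le\|f\|_p\|g\|_p$ and $\|1_Eg\|_{p,q}\lesssim|E|^{1/p}\|g\|_{p,q}$.
\item The map $\pi_E:\B\to\M$ is unital and completely positive. For positive $A\in\L_1$ and $F\ge0$, we have $|E|\tau(\pi_E(A)F)=\Tr(A1_EF1_E)$. Hence $\|\pi_EA\|_r\lesssim|E|^{-1/r}\|A\|_r$ for $1\le r\le\infty$.
\item If $\Phi\in\cci(\GG\times\GG)$, then $\Phi\odot$ is bounded on $\B$ and $\L_2$. If $\varphi\in\cci(\GG)$, then $\varphi\odot$ is bounded on $\B$, $\L_2$, $\M$ and $L^2(\tau)$, uniformly over the dilates of $\varphi$.
\item Let $\varphi\in\cci(B(o,2r))$. If $A\in\L_{p,q}$ has the kernel $\omega(\delta_{1/r}y)(\varphi K)(y^{-1}x)$ off the diagonal, then $\|\lambda(\varphi K)\|_{p,q}\lesssim r^{-Q/p}\|A\|_{p,q}$. If $A\in\L_{p,\infty}^0$, then $\lambda(\varphi K)\in L_0^{p,\infty}(\tau)$.
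\end{enumerate}
\end{lemma}
\begin{proof}
For (a), interpolate between $\|M_fg\|_2=\|f\|_2\|g\|_2$ and the operator norm. For (b), it suffices to take $A=\inner{\cdot,\xi}\xi$ with $\xi\in L^2(E)$. Then $|E|\pi_E(A)=\lambda(\xi)\lambda(\xi)^*$, and $\|F^{1/2}\lambda(\xi)\|_2=\|F^{1/2}\xi\|_2$.

For (c), a Fourier series gives $\Phi=\sum_\nu u_\nu(x)v_\nu(y)$, with supports in a fixed compact set and $\sum\|u_\nu\|_\infty\|v_\nu\|_\infty<\infty$. Apply this to $\chi(y)\varphi(y^{-1}x)$, where $\int\chi=1$. We get $\varphi(y^{-1}x)=\sum_\nu\int u_\nu(wx)v_\nu(wy)\,dw$, and Cauchy--Schwarz gives the bound on $\B$. For (d), take $E=B(o,4r)$. Then $\pi_E(A)$ has the kernel $c\,\varphi K$ away from $o$, with $c>0$ independent of $r$.
\end{proof}

\begin{lemma}\label{rigid}
Let $H$ be a proper closed subgroup of $\GG$. A compact operator $A$ whose kernel is supported in $\{y^{-1}x\in H\}$ is zero.
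\end{lemma}
\begin{proof}
If $F\subset\GG$ is a closed union of cosets $yH$, then $A$ and $A^*$ preserve $L^2(F)$. So $A$ commutes with $L^\infty(\GG/H)$. This algebra has no atoms, because cosets are null sets. It therefore has no nonzero finite-dimensional invariant subspace, and $A^*A$ has no positive eigenvalue.
\end{proof}

With $H=\{o\}$ this shows that $[M_b,T]$ is unique. Together with Lemma \ref{loc}(a), it shows that $\lambda(\varphi K)$ is unique. By Lemma \ref{loc}(c), the kernel of $T_k$ has no part at $o$.

\begin{remark}\label{usual}
If $T\in\M$, then \eqref{form} makes sense for all $f,g\in\cci$. An operator $A\in\L_{p,q}$ that represents it for disjoint supports represents it always. Indeed, let $\omega_\eps=\omega(\delta_{1/\eps}\cdot)$. The commutator form of $T-\omega_\eps\odot T$ is given by $A-\omega_\eps\odot A$, which tends weakly to $A$ by Lemma \ref{rigid}. Along a sequence $\eps\to0$, $\omega_\eps\odot T$ tends weakly to an element of $\M$ with kernel supported at $o$, that is, to a scalar $c$. Then $(\omega_\eps\odot T)f\to cf$ in $\cci$, and similarly for the adjoint. So the commutator form of $\omega_\eps\odot T$ tends to $0$.
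\end{remark}

\emph{Dyadic cubes.} We use the systems of \cite{HK}, with generations repeated so that the scales are $2^{-k}$. A system $\D$ consists of nested partitions $\D_k$, and each cube $R$ is labelled with its generation $k(R)$. A cube $R\in\D_k$ has diameter at most $2^{-k}$ and contains a ball $B(c_R,c_02^{-k})$. There are finitely many systems such that every ball of radius $2^{-k}$ lies in a cube of generation $k-k_0$ of one of them. Let $\EE_k$ be the averaging operator over $\D_k$. It acts on functions and on $\R=L^\infty(\GG)\bar\otimes\M$, whose trace is $\tilde\tau=\int\otimes\,\tau$. On $\B$ we use the conditional expectations
\[
\E_kA=\sum_{R\in\D_k}1_RA1_R .
\]
Their ranges increase as $k$ \emph{decreases}.

\medskip
\emph{Burkholder's inequality.} Junge and Xu \cite{JX} proved that, for $2\le p<\infty$ and noncommutative martingale differences $d_i$ with respect to conditional expectations $\mathsf E_i$,
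\begin{equation}\label{burk}
\Big\|\sum d_i\Big\|_p\simeq\Big(\sum\|d_i\|_p^p\Big)^{1/p}+\Big\|\sum\mathsf E_{i-1}(d_i^*d_i)\Big\|_{p/2}^{1/2}+\Big\|\sum\mathsf E_{i-1}(d_id_i^*)\Big\|_{p/2}^{1/2}.
\end{equation}
Take $d_i=\eps_i\otimes e_{i1}\otimes F_i^{1/2}$, with independent signs $\eps_i$ and matrix units $e_{i1}$. This gives, for positive adapted $F_i$ and $1\le r<\infty$,
\begin{equation}\label{ros}
\Big\|\sum F_i\Big\|_r\simeq\Big(\sum\|F_i\|_r^r\Big)^{1/r}+\Big\|\sum\mathsf E_{i-1}F_i\Big\|_r .
\end{equation}

\subsection{A multiscale inequality}
\begin{proposition}\label{multi}
Let $1<r<\infty$ and $q\in\{r,\infty\}$. For every finite family of positive $F_R\in L^{r,q}(\tau)$, $R\in\D$,
\[
\Big\|\sum_R1_RF_R1_R\Big\|_{\L_{r,q}}\lesssim\Big\|\sum_R1_R\otimes F_R\Big\|_{L^{r,q}(\R)} .
\]
\end{proposition}
\begin{proof}
We use Cuculescu's projections \cite{Cuc}, summed over levels in the manner of \cite{Dir}. Let $0\le\gamma_i\le1$ be a finite adapted sequence in an algebra with trace $\tr$. For $m\ge1$ set $q_0^m=1$ and
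\[
p_i^m=1_{(2^{-m},\infty)}(q_{i-1}^m\gamma_iq_{i-1}^m),\qquad q_i^m=q_{i-1}^m-p_i^m,\qquad e_i^m=q_i^1\wedge\dots\wedge q_i^m,\qquad e^0_i=1 .
\]
These projections are adapted. Moreover $e_i^m$ decreases in both indices, and $e_i^m\gamma_ie_i^m\le2^{-m}$. With $P_m=\sum_i\tr p_i^m$ we have
\begin{equation}\label{cuc}
2^{-m}P_m\le\sum_i\tr(p_i^m\gamma_i),\qquad\tr(1-e_i^m)\le P_1+\dots+P_m,\qquad\gamma_i\lesssim\sum_{m\ge1}m^22^{-m}(1-e_i^m).
\end{equation}
For the last inequality, apply Cauchy--Schwarz to $\gamma_i^{1/2}=\sum_m\gamma_i^{1/2}(e_i^{m-1}-e_i^m)$.

Fix a finite range of generations, a projection $\gamma\in\B$ of rank $N$, and $0<\eps<1/r$.

\emph{Step 1.} Let $p_R\in\M$ be projections with $\sum_{R\ni x}p_R\le1$ for all $x$. Put $a_k=\sum_{R\in\D_k}1_Rp_R1_R$ and $P=\sum_R|R|\tau(p_R)=\sum_k\Tr a_k$. We claim that
\begin{equation}\label{step1}
\sum_k\Tr(\gamma a_k)\lesssim P^\eps N^{1-\eps}.
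\end{equation}
Apply the construction to $\E_k\gamma$, in the order of decreasing $k$. Since $\Tr(p_k^m\E_k\gamma)=\Tr(p_k^m\gamma)$, we get $P_m\le2^mN$. Write $1-e_k^m=\sum_{j\ge k}w_j$, where $w_j=e^m_{j+1}-e^m_j$ is a projection in the range of $\E_j$. We have
\[
\E_j\sum_{k\le j}a_k=\sum_{S\in\D_j}1_S\Big(\sum_{R\supset S,\ k(R)\le j}p_R\Big)1_S\le1 .
\]
Hence $\sum_k\Tr(a_k(1-e_k^m))\le\sum_j\Tr w_j\le2^{m+1}N$. This sum is also at most $P$. Since $\Tr(\gamma a_k)=\Tr(a_k\E_k\gamma)$, \eqref{cuc} bounds the left side of \eqref{step1} by $C\sum_mm^22^{-m}P^\eps(2^mN)^{1-\eps}$. This proves the claim.

\emph{Step 2.} Now apply the construction in $\R$, in the order of increasing $k$, to $\gamma_k=\sum_{R\in\D_k}1_R\otimes\pi_R(\gamma)$. Here $0\le\gamma_k\le1$ and $\tilde\tau(\gamma_k)=N$, so $P_m<\infty$. For fixed $m$ we have $p_k^m=\sum_{R\in\D_k}1_R\otimes p_R$, with $p_R$ as in Step 1. Lemma \ref{loc}(b), \eqref{cuc} and \eqref{step1} give $2^{-m}P_m\lesssim P_m^\eps N^{1-\eps}$. Thus $P_m\lesssim2^{m/(1-\eps)}N$.

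Let $F_k\in L^{r,\infty}(\R)$ be positive, $F=\sum F_k$, and $A=\sum_R1_R\inner{F_{k(R)}}_R1_R$, the last sum being finite. Then
\[
\Tr(\gamma A)\le\sum_k\tilde\tau(\gamma_kF_k)\lesssim\sum_mm^22^{-m}\|F\|_{r,\infty}\big(2^{m/(1-\eps)}N\big)^{1/r'}\lesssim N^{1/r'}\|F\|_{r,\infty}.
\]
Taking the supremum over $\gamma$ gives $\|A\|_{r,\infty}\lesssim\|F\|_{r,\infty}$. This contains the case $q=\infty$.

\emph{Step 3.} Consider the linear map sending a column $(\sigma_k)_k$ over $\R$ to the column $(\inner{\sigma_{k(R)}}_R1_R)_R$ over $\B$. Since $|\inner\sigma_R|^2\le\inner{|\sigma|^2}_R$, Step 2 shows that it is bounded between the weak $L^p$ spaces for all $2<p<\infty$. By real interpolation it is bounded at the exponent $2r$. Take $\sigma_k=\sum_{R\in\D_k}1_R\otimes F_R^{1/2}$.
\end{proof}

\subsection{Model operators}
We say that finite families $(u_R),(v_R)$ have \emph{depth} $l\ge1$ if $u_R$ and $v_R$ are supported in $R$, are constant on the cubes of $\D_{k(R)+l}$, and satisfy $u_Rv_R=0$ and $|v_R|\le1$. Below, $g$ and $g_R$ are affiliated with $\M$.

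\begin{proposition}\label{model}
For families of depth $l$:
\begin{enumerate}[\rm(a)]
\item $\|\sum u_RAv_R\|_{p,q}\lesssim l\,\sup_R\|u_R\|_\infty\|A\|_{p,q}$ for $A\in\L_{p,q}$;
\item $\|\sum u_Rgv_R\|_{p,\infty}\lesssim l^2\,\big\|\sup_R\|u_R\|_\infty1_R\big\|_p\|g\|_{p,\infty}$;
\item $\|\sum u_Rg_Rv_R\|_p\lesssim l\,\big\|\sum|u_R|^2\otimes(g_R^*g_R+g_Rg_R^*)\big\|_{p/2}^{1/2}$;
\item $\|\sum u_Rg_Rv_R\|_{p,\infty}\lesssim l^3\,\big\|(\sum|u_R|^2)^{1/2}\big\|_p\sup_R\|g_R\|_{p,\infty}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a), (b) and (d) we restrict the generations to one residue class modulo $l$. This costs a factor $l$.

(a) Assume $|u_R|\le1$. Let $u_k=\sum_{R\in\D_k}u_R$, $v_k=\sum_{R\in\D_k}v_R$ and $d_k=\E_kA-\E_{k+l}A$. The contractions $u_k,v_k$ are central in the range of $\E_{k+l}$, and $u_kv_k=0$. So our operator is the sum of the martingale differences $u_kd_kv_k$. None of the three terms in \eqref{burk} increases when $d_k$ is replaced by $u_kd_kv_k$. This proves the case $q=p$, and interpolation gives $q=\infty$.

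(b) We may assume $g\ge0$. Let $a_R$ be the maximum of $\|u_{R'}\|_\infty$ over $R$ and its ancestors $R'$ in the family. Let $\alpha_R=a_R-a_{\hat R}$, where $\hat R$ is the nearest such ancestor, and $a_{\hat R}=0$ if there is none. Put $A=\sum\alpha_R1_Rg1_R$ and $a=\sum\alpha_R1_R=\sup\|u_R\|_\infty1_R$. By Proposition \ref{multi},
\[
\|A\|_{p,\infty}\lesssim\|a\otimes g\|_{p,\infty}\le\|a\|_p\|g\|_{p,\infty}.
\]
On each descendant of $R$ in the family, $u_R$ or $v_R$ vanishes. Hence $u_RAv_R=a_Ru_Rgv_R$. Now apply (a) to $u_R/a_R$.

(c) We may assume that the $g_R$ are bounded. Restrict the generations to a class modulo $J=\kappa l+J_0+J_1$. Here $2^{-J_1}<c_0/2$, and $J_0$ is a large constant. Put $r=p/2$, $V_R=|u_R|^2$, $d_k=\sum_{R\in\D_k}u_Rg_Rv_R$ and
\[
\Gamma=\Big\|\sum V_R\otimes(g_R^*g_R+g_Rg_R^*)\Big\|_r .
\]
Since $\E_kd_k=d_k$ and $\E_{k+J}d_k=0$, we may use \eqref{burk}. For the first term, Lemma \ref{loc}(a) and \eqref{ros} give
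\begin{equation}\label{diag}
\sum_k\|d_k\|_p^p\le\sum_R\|V_R\|_r^r\|g_R\|_p^p\lesssim\Gamma^r .
\end{equation}
Next, $\E_{k+J}(d_kd_k^*)\le\sum_{R\in\D_k}\sum_{P\in\D_{k+J}}\inner{V_R}_P1_Pg_Rg_R^*1_P$. So Proposition \ref{multi} gives $\|\sum\E_{k+J}(d_kd_k^*)\|_r\lesssim\Gamma$. For the remaining term we must prove
\begin{equation}\label{col}
\Big\|\sum_R\ \sum_{P\in\D_{k(R)+J},\,P\subset R}1_Pg_R^*V_Rg_R1_P\Big\|_r\lesssim\Gamma .
\end{equation}

We dominate each summand by a compressed convolution operator. Fix a cube $R_0$ of a generation earlier than all those present, and define
\[
\Pi_j(A)(y)=\sum_{S\in\D_j,\,S\subset R_0}\frac{|S|}{|R_0|}\pi_{yc_S^{-1}S}(A),\qquad\Lambda_j(H)=\pi_{R_0}(\E_jH).
\]
The map $\Pi_j:\B\to\R$ is positive, unital and trace preserving. Hence it is bounded from $\L_r$ to $L^r(\R)$. Since $\pi_{yE}(A)=\pi_E(L_y^*AL_y)$, we have
\begin{equation}\label{avg}
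\int_\GG\Pi_j(g^*Vg)(y)\,dy=\|V\|_1\Lambda_j(g^*g),\qquad V\ge0 .
\end{equation}
Lemma \ref{loc}(b) and Proposition \ref{multi} give, for positive $H_j\in L^r(\tau)$,
\begin{equation}\label{lam}
\Big\|\sum\Lambda_jH_j\Big\|_r\lesssim|R_0|^{-1/r}\Big\|\sum1_{R_0}\E_jH_j\Big\|_r\lesssim\Big\|\sum H_j\Big\|_r .
\end{equation}

For $R\in\D_k$ put $j=j(k)=k+\kappa l+J_0$ and $\widetilde V_R(x)=\sup_{B(x,2^{-k-l})}V_R$. As $V_R$ is constant on the cubes of $\D_{k+l}$, the $L^1$ and $L^r$ norms of $\widetilde V_R$ are comparable to those of $V_R$. We claim that, for $P$ as in \eqref{col},
\begin{equation}\label{dom}
1_Pg_R^*V_Rg_R1_P\lesssim1_P\,\Pi_j(g_R^*\widetilde V_Rg_R)(y)\,1_P\qquad\text{for all }y\in P .
\end{equation}
To see this, let $u=yay^{-1}$ with $\rho(a)<c_02^{-j}/2$. Such $u$ form a set of measure $\simeq2^{-jQ}$, and $uP\subset B(y,c_02^{-j})\subset yc_S^{-1}S$ for every $S\in\D_j$. If $\rho(a),\rho(w)\le t$, then
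\[
\rho(w^{-1}aw)\lesssim\rho(a)^{1/\kappa}t^{1-1/\kappa}.
\]
Indeed, scale to $t=1$ and use $|z|\lesssim\rho(z)\lesssim|z|^{1/\kappa}$ on bounded sets. Taking $w=y^{-1}x$ and $J_0$ large, we get $\rho(ux,x)<2^{-k-l}$ for all $x\in R$. Hence, for $\xi\in L^2(P)$,
\[
\inner{g_R^*\widetilde V_Rg_RL_u\xi,L_u\xi}=\int\widetilde V_R(ux)|g_R\xi(x)|^2dx\ge\inner{g_R^*V_Rg_R\xi,\xi}.
\]
Integration over these $u$ proves \eqref{dom}.

Let $F_k=\sum_{R\in\D_k}1_R\Pi_{j(k)}(g_R^*\widetilde V_Rg_R)\in\R$. Average \eqref{dom} over $y\in P$, and apply Proposition \ref{multi} and \eqref{ros}. The left side of \eqref{col} is then at most a constant times
\[
\Big\|\sum\EE_{k+J}F_k\Big\|_r\lesssim\Big(\sum\|F_k\|_r^r\Big)^{1/r}+\Big\|\sum\EE_kF_k\Big\|_r .
\]
The first term is $\lesssim\Gamma$, by the boundedness of $\Pi_j$, Lemma \ref{loc}(a) and \eqref{diag}. For the second, use \eqref{avg}, then \eqref{lam} at each point of $\GG$, and then \eqref{ros}:
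\[
\Big\|\sum\EE_kF_k\Big\|_r\lesssim\Big\|\sum\inner{V_R}_R1_R\otimes g_R^*g_R\Big\|_r\lesssim\Big\|\sum V_R\otimes g_R^*g_R\Big\|_r\le\Gamma .
\]

(d) Assume $\|g_R\|_{p,\infty}\le1$. Let $V_k=\sum_{R\in\D_k}|u_R|^2$ and
\[
\Sigma_k^2=\sum_{j\le k}(V_j+\EE_jV_j),\qquad\Sigma=\sup_k\Sigma_k .
\]
By the scalar case of \eqref{ros}, $\|\Sigma\|_p\lesssim\|(\sum V_k)^{1/2}\|_p$. On $R\in\D_k$, the function $\Sigma_{k-l}$ is constant and $V_k\lesssim2^{lQ}\EE_kV_k$. So $\Sigma_k$ has $O(l)$ dyadic sizes on $R$. After splitting each $u_R$ into $O(l)$ pieces, we may assume that $\Sigma_k\simeq\mu_R$ on $\{u_R\ne0\}$, for some number $\mu_R>0$.

Given $t>0$, split as in \cite{Cw}: $g_R^0=g_R1_{(t/\mu_R,\infty)}(|g_R|)$ and $g_R^1=g_R-g_R^0$. Fix $2<p_0<p<p_1<\infty$. Then $\|g_R^i\|_{p_i}\lesssim(t/\mu_R)^{1-p/p_i}$. By (c) and the triangle inequality in $L^{p_i/2}(\tau)$,
\[
\Big\|\sum u_Rg_R^iv_R\Big\|_{p_i}^{p_i}\lesssim l^{p_i}t^{p_i-p}\int\Big(\sum_kV_k\Sigma_k^{2p/p_i-2}\Big)^{p_i/2}\lesssim l^{p_i}t^{p_i-p}\|\Sigma\|_p^p .
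\]
The last step uses $(a-a')a^{\theta-1}\lesssim_\theta a^\theta-a'^\theta$ for $0\le a'\le a$ and $\theta>0$. Chebyshev's inequality now gives $n(2lt,\sum u_Rg_Rv_R)\lesssim t^{-p}\|\Sigma\|_p^p$.
\end{proof}

We pass to smooth kernels. Let $\Phi_k\in C^\infty(\GG\times\GG)$ be supported in $\{2^{-k-2}\le\rho(x,y)\le2^{2-k}\}$. For $l\ge0$ and $N_0=\kappa(d+2)$, define
\[
\beta_k^l(w)=\sup\Big\{2^{-k|\alpha|}\big(|X_y^\alpha\Phi_k|+2^{-k-l}|\nabla_xX_y^\alpha\Phi_k|\big)(x,y):\ |\alpha|\le N_0,\ \rho(x,w)\le2^{-k-l},\ y\in\GG\Big\}.
\]

\begin{proposition}\label{smooth}
With infinite sums understood off the diagonal:
\begin{enumerate}[\rm(a)]
\item $\|\sum\Phi_k\odot A\|_{p,q}\lesssim\sup_k\|\beta_k^0\|_\infty\|A\|_{p,q}$;
\item $\|\sum\Phi_k\odot g\|_{p,\infty}\lesssim\|\sup_k\beta_k^0\|_p\|g\|_{p,\infty}$;
\item $\|\sum\Phi_k\odot g_k\|_p\lesssim(1+l)\|\sum(\beta_k^l)^2\otimes(g_k^*g_k+g_kg_k^*)\|_{p/2}^{1/2}$;
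\item $\|\sum\Phi_k\odot g_k\|_{p,\infty}\lesssim(1+l)^3\|(\sum(\beta_k^l)^2)^{1/2}\|_p\sup_k\|g_k\|_{p,\infty}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose maximal $2^{-k-6}$-separated sets $\{c_{k,i}\}_i$, and partitions of unity $\{\eta_{k,i}\}_i$ subordinate to the balls $B(c_{k,i},2^{-k-5})$. Let $\tilde\eta_{k,i}$ equal $1$ on this ball and be supported in its double. All these functions are taken uniformly smooth at the scale $2^{-k}$. It suffices to bound finite sums of the pieces $\Phi_k(x,y)\eta_{k,i}(y)$.

As in \cite{RS}, we use local Fourier series. Expand each piece in the variable $\delta_{2^k}(c_{k,i}^{-1}y)$ and multiply by $\tilde\eta_{k,i}(y)$. Locally, $N_0$ horizontal derivatives control $d+2$ Euclidean ones. So the piece equals $\sum_{\nu\in\ZZ^d}(1+|\nu|)^{-d-1}u_{k,i,\nu}(x)v_{k,i,\nu}(y)$, where
\[
|u|+2^{-k-l}|\nabla u|\lesssim\beta_k^l(w)\ \text{ on }B(w,2^{-k-l}),\qquad|v|+2^{-k}|\nabla v|\lesssim1 .
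\]
Fix $\nu$. Each ball $B(c_{k,i},2^{3-k})$ lies in a cube $R$ of generation $k-3-k_0$ of one of the systems. After splitting into boundedly many families, we may assume that the system is fixed and that $(k,i)\mapsto R$ is injective.

With $j=k+l+5$, write $u=\EE_ju+\sum_{m\ge1}(\EE_{j+m}-\EE_{j+m-1})u$, and do the same for $v$. The $m$-th term of $u$ is $O(2^{-m}\beta_k^l)$, and the $m'$-th term of $v$ is $O(2^{-m'})$. Their supports are disjoint and lie in $R$. So each pair $(m,m')$ gives $2^{-m-m'}$ times a model operator of depth $l+m+m'+k_0+8$, with $|u_R|\lesssim\beta_k^l$. Apply Proposition \ref{model} and sum. For (b), use also $\sup_R\beta_k^0\lesssim\inf_R\mathbf M\beta_k^0$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{A}}
We use the functions $b_k,\Delta_k,a_k,a_k'$ of the Appendix. Let $\tilde\psi_k=\tilde\psi_0(\delta_{2^k}\cdot)$ be smooth, equal to $1$ on $\supp\psi_k$, and supported in $\{2^{-k-2}<\rho<2^{2-k}\}$. Write $z=y^{-1}x$. Since $b=b_k+\sum_{l\ge0}\Delta_{k+l}$ in $L^1_{\rm loc}$, the kernel of the commutator is
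\begin{equation}\label{dec}
\sum_k(b_k(x)-b_k(y))(\psi_kK)(z)+\sum_{l\ge0}\sum_k(\Delta_{k+l}(x)-\Delta_{k+l}(y))(\psi_kK)(z).
\end{equation}
The family $\Phi_k=\Delta_{k+l}(x)\tilde\psi_k(z)$ has $\beta_k^l\lesssim a'_{k+l}$. The terms with $\Delta_{k+l}(y)$ are treated in the same way after taking adjoints.

Let $p>Q$ and $g_k=2^{-kQ/p}T_k$. Averaging over signs gives $\|\sum|c_k|^2(g_k^*g_k+g_kg_k^*)\|_{p/2}\le2[K]_p^2\|c\|_p^2$. Using this at each point, Proposition \ref{smooth}(c) yields
\[
\Big\|\sum\Phi_k\odot T_k\Big\|_p\lesssim(1+l)[K]_p\Big(\sum2^{kQ}\|\beta_k^l\|_p^p\Big)^{1/p}.
\]
The family $(b_k(x)-b_k(y))\tilde\psi_k(z)$ has $\beta_k^0\lesssim a_k$. By Lemma \ref{LP},
\[
\|[M_b,T]\|_p\lesssim\sum_{l\ge0}(1+l)2^{-lQ/p}[K]_p\|b\|_{B_p}\lesssim[K]_p\|b\|_{B_p}.
\]

At the endpoint, Proposition \ref{smooth}(d) yields
\begin{equation}\label{end}
\Big\|\sum\Phi_k\odot T_k\Big\|_{Q,\infty}\lesssim(1+l)^3[K]_Q\Big\|\Big(\sum4^k(\beta_k^l)^2\Big)^{1/2}\Big\|_Q .
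\end{equation}
By Lemma \ref{LP}, the double sum in \eqref{dec} contributes at most $C\sum_l(1+l)^32^{-l}[K]_Q\|\nabla b\|_Q$. In the first sum write
\[
b_k(x)-b_k(y)=\sum_jX_jb_k(x)z_j+r_k(x,y),\qquad z_j=x_j-y_j .
\]
Then $r_k(x,x)=0$, $\nabla_yr_k=\nabla b_k(x)-\nabla b_k(y)$ and $\nabla_xr_k=-\sum_jz_j\nabla X_jb_k(x)$. So the family $r_k\tilde\psi_k(z)$ has $\beta_k^0\lesssim a_k'$, and \eqref{end} applies to it. What remains is $\sum_j\sum_k\big(X_jb_k(x)\psi_k(z)\big)\odot D_j$. Here $\beta_k^0\lesssim2^ka_k$, so Proposition \ref{smooth}(b) and Lemma \ref{LP} give the bound $C[K]_Q\|\nabla b\|_Q$. \qed

\subsection{Proof of necessity in Theorem \ref{A}}
Let $C_K<\infty$ be the supremum in question. By dilation invariance, it is the same for all $K^k$.

Consider the endpoint first. By a partition of unity, $\omega(y)\psi_0(y^{-1}x)$ is a finite sum of functions $\Psi(x,y)(a(x)-a(y))$, where $\Psi$ and $a$ are test functions. The function $\omega(y)\omega(y^{-1}x)(x_j-y_j)$ has the same form, with $a=x_j$ on a large ball. Lemma \ref{loc}(c),(d) gives
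\[
\|\lambda(\psi_0K^k)\|_{Q,\infty}+\|\lambda(z_j\omega K^k)\|_{Q,\infty}\lesssim C_K .
\]
By \eqref{scale}, these two norms equal $2^{-k}\|T_k\|_{Q,\infty}$ and $\|\lambda(z_j\omega(\delta_{2^k}\cdot)K)\|_{Q,\infty}$. Letting $k\to-\infty$ in the second, we get $[K]_Q\lesssim C_K$.

Now let $p>Q$, and let $c$ be finitely supported. Choose $r\ge2^{-k}$ for all $k$ with $c_k\ne0$. For these $k$, let $i$ run over the indices for which $\supp\eta_{k,i}$ meets $B(o,2r)$. With independent signs $\eps_{k,i}$, put
\[
b=\sum_{k,i}\eps_{k,i}c_k2^{-kQ/p}\eta_{k,i},\qquad\Phi(x,y)=\sum_{k,i}\eps_{k,i}\tilde\eta_{k,i}(y)\psi_k(y^{-1}x).
\]
Lemma \ref{atom} and Proposition \ref{smooth}(a) give $\|\Phi\odot[M_b,T]\|_p\lesssim C_Kr^{Q/p}\|c\|_p$. Note that $\eta_{k,i}(x)\tilde\eta_{k,i}(y)\psi_k(y^{-1}x)=0$. So, for $y\in B(o,2r)$, the expectation of $\Phi(x,y)(b(y)-b(x))$ is $\sum_kc_k2^{-kQ/p}\psi_k(y^{-1}x)$. Multiply by $\omega(\delta_{1/r}y)$ and apply Lemma \ref{loc}(d). This gives $[K]_p\lesssim C_K$. \qed

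\section{Proof of Theorem \ref{B}}\label{sB}

Let $\H$ be the closure of $\{K^k\}$ among the distributions on $\GG\setminus\{o\}$. The lower bounds rest on the following property:
\begin{equation}\label{H}
\H\text{ is compact, and no element of $\H$ is supported in a proper closed subgroup.}
\end{equation}

\begin{lemma}\label{hull}
If $K$ is non-degenerate and $[K]_r<\infty$ for some $r\ge Q$, then \eqref{H} holds.
\end{lemma}
\begin{proof}
Given $z\ne o$, take $a\in\cci$ equal to $1$ near $z$ and to $0$ near $o$. By Theorem \ref{A}, the commutators of $a$ with the kernels $K^k$ are bounded in $\L_{r,\infty}$. Their kernels equal $K^k(y^{-1}x)$ near $(z,o)$. Hence $\{K^k\}$ is bounded, and $\H$ is compact and metrisable. Every $K'\in\H$ is nonzero. Choosing $z\in\supp K'$, we obtain a nonzero compact commutator for $K'$. Now apply Lemma \ref{rigid}.
\end{proof}

Equip $\GG\times\ZZ$ with the measure $\nu$ that equals $2^{kQ}dx$ on $\GG\times\{k\}$. Put $\theta^{x,k}(w)=2^{kQ}\theta(\delta_{2^k}(x^{-1}w))$ and $f_{x,k}=2^{-kQ/2}f^{x,k}$.

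\begin{lemma}\label{test}
Assume \eqref{H}. Let $\theta\in\cci$ have integral zero, and let $\eps>0$. There are test functions $\zeta_k$ of integral zero, supported in a common compact set, with $|\zeta_k|\le\eps e^{-\rho}$ and the following property. If $A=[M_b,T]\in\L_{p,q}$, then
\[
\Big|\int b\,\theta^{x,k}\Big|\le U(x,k)+\Big|\int b\,\zeta_k^{x,k}\Big|,\qquad\|U\|_{L^{p,q}(\nu)}\lesssim_{\theta,\eps,K}\|A\|_{p,q}.
\]
If $A\in\L^0_{p,\infty}$, then $t^p\nu\{U>t\}\to0$ as $t\to0$.
\end{lemma}
\begin{proof}
Fix $K'\in\H$, and let $a$ be a distribution that annihilates all $h_{K'}(f,g)$. By left invariance, so do its mollifications $\phi*a$. If $a$ is smooth, then $(a(x)-a(y))K'(y^{-1}x)=0$. Thus $a(yz)=a(y)$ for all $y$ and all $z\in\supp K'$. The $z$ with this property form a closed subgroup, so $a$ is constant by \eqref{H}. By Hahn--Banach, the span of the $h_{K'}(f,g)$ is dense among test functions of integral zero.

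Hence $\sup e^\rho|\theta-\sum_ih_{K'}(f^i,g^i)|<\eps$ for some finite sum. This inequality persists on a neighbourhood of $K'$ in $\H$. By compactness there is one finite list of pairs $(f^i,g^i)$ such that, for each $k$, some sublist makes $\zeta_k=\theta-\sum_ih_{K^k}(f^i,g^i)$ satisfy $|\zeta_k|\le\eps e^{-\rho}$. Since $h_{K^k}(f,g)^{x,k}=h_K(f_{x,k},g_{x,k})$, we may take $U=\sum_i|\inner{Af^i_{x,k},g^i_{x,k}}|$.

The bound on $U$ is the estimate of \cite{RS} for nearly weakly orthonormal families, and we recall the argument. The map $A\mapsto\inner{Af_{x,k},g_{x,k}}$ is bounded from $\B$ to $L^\infty$. If $A=\sum s_m\inner{\cdot,\xi_m}\xi_m'$, its value is $O(2^{-kQ}F(x))$, where $F=\sum s_m\mathbf M\xi_m\mathbf M\xi_m'$. Also $\nu\{2^{-kQ}F>t\}\lesssim\|F\|_1/t\lesssim\|A\|_1/t$. Interpolation gives the exponent $2$, and hence both assertions.
\end{proof}

\begin{proposition}\label{low}
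Assume \eqref{H}. Then $\|\nabla b\|_Q\lesssim\|[M_b,T]\|_{Q,\infty}$, and $b$ is constant if $[M_b,T]\in\L^0_{Q,\infty}$.
\end{proposition}
\begin{proof}
For a mollifier $\phi$ we have
\begin{equation}\label{moll}
[M_{\phi*b},T]=\int\phi(u)L_u[M_b,T]L_u^*\,du .
\end{equation}
This averaging is contractive on $\L_2$ and $\B$, so we may assume that $b$ is smooth. For each $j\le n_1$, apply Lemma \ref{test} to a function $\theta$ with $\int\theta=0$ and $\int z_i\theta=\delta_{ij}$ for $i\le n_1$. By Taylor's formula, as $k\to\infty$,
\[
2^k\int b\,\theta^{x,k}\to X_jb(x),\qquad\limsup2^k\Big|\int b\,\zeta_k^{x,k}\Big|\le C\eps|\nabla b(x)| ,
\]
where $C$ depends only on $\GG$. Fix a small $\eps$, and let $U$ be the sum of the $n_1$ resulting functions. Then $\liminf_k2^kU(x,k)\ge|\nabla b(x)|/2$. Fatou's lemma gives $\liminf_{t\to0}t^Q\nu\{U>t\}\gtrsim\|\nabla b\|_Q^Q$. Both assertions follow.
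\end{proof}

Lemma \ref{hull}, Proposition \ref{low} and Theorem \ref{A} prove parts (b) and (c) of Theorem \ref{B}. For (a) we need one more lemma.

\begin{lemma}\label{conj}
If $b$ is smooth and all $T_k$ belong to $L^{p,\infty}(\tau)$, then $\|[M_{\bar b},T]\|_{p,q}\lesssim\|[M_b,T]\|_{p,q}$.
\end{lemma}
\begin{proof}
Let $\mathfrak m(\zeta)=\bar\zeta/\zeta$ on $\mathbb C$, with $\mathfrak m(0)=0$. By the Mikhlin theorem for Schur multipliers \cite{CGPT} and the substitution lemma in \cite[Section 2]{Fr}, $\mathfrak m(b(x)-b(y))$ is a Schur multiplier on every $\L_r$, $1<r<\infty$, with a bound independent of $b$. By interpolation it is one on $\L_{p,q}$.

Let $\chi=\omega(\delta_{2^{-m}}\cdot)$, $\varphi=\sum_{|k|\le m}\psi_k$ and $A=\chi\lambda(\varphi K)\chi\in\L_{p,\infty}$. The multiplier sends $[M_b,A]=\chi(\varphi\odot[M_b,T])\chi$ to $[M_{\bar b},A]$. As $\varphi$ is a difference of two dilates of $\omega$, Lemma \ref{loc}(c) gives a bound independent of $m$. Let $m\to\infty$.
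\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm(a)}]
Only the lower bound remains. First let $b\in\cci$, so that $b=\sum_k\Delta_k$. The values $\Delta_k(x)$ and $2^{-k}X_j\Delta_k(x)$ have the form $\int b\,\theta^{x,k}$, for finitely many $\theta$ of integral zero. By H\"older's inequality,
\[
\sum_k2^{kQ}\int\Big|\int b\,\zeta_k^{x,k}\Big|^pdx\lesssim\eps^p\iint|b(w)-b(x)|^p\sum_k2^{2kQ}e^{-2^k\rho(w,x)}\,dw\,dx\lesssim\eps^p\|b\|_{B_p}^p .
\]
Lemmas \ref{atom} and \ref{test} give $\|b\|_{B_p}\le C_\eps\|[M_b,T]\|_p+C\eps\|b\|_{B_p}$. For small $\eps$ the last term is absorbed.

We enlarge the class of $b$ in three steps, using Fatou's lemma at each limit. Suppose that $b$ is smooth and bounded. Let $\chi_m=m^{-1}\sum_{k=m+1}^{2m}\omega(\delta_{2^{-k}}\cdot)$. Then $\chi_m\to1$, and $\|\chi_m\|_{B_p}\lesssim m^{1/p-1}$ by Lemma \ref{atom}. Theorem \ref{A} gives
\[
\|[M_{\chi_mb},T]\|_p=\|\chi_m[M_b,T]+[M_{\chi_m},T]b\|_p\le\|[M_b,T]\|_p+o(1),
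\]
which settles this case. Next, if $b$ is smooth and real, then
\[
t^{-1}[M_{e^{itb}},T]=i\int_0^1e^{istb}[M_b,T]e^{i(1-s)tb}\,ds .
\]
So we may apply the bounded case to $t^{-1}(e^{itb}-1)$ and let $t\to0$. Finally, \eqref{moll} and Lemma \ref{conj} reduce the general case to smooth real $b$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{sC}

In this section $K$ is homogeneous. By \eqref{scale}, $[K]_Q<\infty$ means that $T_0$ and all $D_j$ lie in $L^{Q,\infty}(\tau)$. In that case $\Theta_tD_j=tD_j$.

\subsection{Classification of pairs}
Sufficiency in (a) follows from Theorem \ref{A}. Suppose that $0\ne[M_b,T]\in\L_{Q,\infty}$. Since $\H=\{K\}$, Lemma \ref{rigid} gives \eqref{H}. Hence $b\in\swq$ by Proposition \ref{low}. To prove $[K]_Q<\infty$, we may assume by \eqref{moll} that $b$ is smooth and not constant.

We first show that $b(\cdot\,z)\ne b$ for every $z\ne o$. Suppose otherwise, and let $w$ commute with $z$. The function $b(\cdot\,w)-b$ lies in $L^Q$ and is invariant under right translation by $z$. It vanishes because $z^m\to\infty$. Taking $w\ne o$ central, we see that $z$ may be chosen central. Then every $w$ is allowed, and $b$ is constant, a contradiction.

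Let $\mathcal J$ be the set of $\Phi\in\cci(\GG\times\GG)$ for which $\Phi(x,y)K(y^{-1}x)$ is the off-diagonal kernel of an element of $\L_{Q,\infty}$. By Lemma \ref{loc}(c), $\mathcal J$ contains $\Psi(x,y)(b(ux)-b(uy))$ for all $\Psi\in\cci$ and $u\in\GG$. The functions $b(u\,\cdot)$ separate points by the previous paragraph. So $\mathcal J$ contains every $\Phi$ supported off the diagonal, and Lemma \ref{loc}(d) gives $T_k\in L^{Q,\infty}(\tau)$.

By Lemma \ref{conj} we may now take $b$ real. No nonzero real left-invariant field $X$ annihilates $b$, since $b$ would then have the period $\exp X$. Hence, near any point, some $d$ of the functions $b(u\,\cdot)$ are local coordinates. By Hadamard's lemma and a partition of unity, $\mathcal J$ contains every $\Phi$ that vanishes on the diagonal. Thus $\lambda(z_j\omega K)\in L^{Q,\infty}(\tau)$. By \eqref{scale}, all $\lambda(z_j\omega(\delta_t\cdot)K)$ have the same norm. Letting $t\to0$ gives $D_j\in L^{Q,\infty}(\tau)$. \qed

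\subsection{The principal term}
From now on $[K]_Q<\infty$. For $D_v=\sum v_jD_j$, \eqref{scale} gives $n(t,D_v)=t^{-Q}\|v\|_K^Q$. So $\|v\|_K$ is a fixed multiple of the norm of $D_v$ in $L^1(\tau)+\M$, and hence a seminorm. If $D_v=0$ with $v\ne0$, then $K$ is supported in the proper closed subgroup $\{\sum v_jz_j=0\}$. Lemma \ref{hull} then forces $K=0$.

We follow the perturbation scheme of Birman and Solomyak \cite{BS}, which is based on
\begin{equation}\label{kf}
n(a+a',A+A')\le n(a,A)+n(a',A').
\end{equation}
By \eqref{kf}, the upper and lower limits of $t^Qn(t,A)$ as $t\to0$ are continuous on $\L_{Q,\infty}$. They do not change when an element of $\L^0_{Q,\infty}$ is added to $A$. If they agree, their value is $\lim m\,s_m(A)^Q$.

\begin{lemma}\label{princ}
If $f=(f_j)$ is continuous with compact support and $Y=\sum M_{f_j}D_j$, then $t^Qn(t,Y)\to\int\|f\|_K^Q$ as $t\to0$.
\end{lemma}
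\begin{proof}
Define $\Op_t(f\otimes g)=M_{f(\delta_t\cdot)}g$ and extend linearly. We first work on the $*$-algebra $C_c(\GG)\otimes(\M\cap L^2(\tau))$. There $\|\Op_t\sigma\|$ is bounded in $t$, and $t^Q\|\Op_t\sigma\|_2^2=\|\sigma\|_2^2$. Moreover,
\[
t^Q\|[M_{f(\delta_t\cdot)},\lambda(k)]\|_2^2=\iint|f(y\,\delta_tz)-f(y)|^2|k(z)|^2\,dy\,dz\to0 .
\]
So $\Op_t$ preserves products and adjoints, up to errors of size $o(t^{-Q/2})$ in $\L_2$. Now $\Tr|A|^{2m}$ is the squared $\L_2$ norm of the alternating product $AA^*A\cdots$ with $m$ factors. Hence $t^Q\Tr|\Op_t\sigma|^{2m}\to\tilde\tau(|\sigma|^{2m})$ for every $m\ge1$. By the Weierstrass theorem, $t^Qn(a,\Op_t\sigma)\to n(a,\sigma)$ at every continuity point $a>0$ of $n(\cdot,\sigma)$.

Now let $\sigma=\sum f_j\otimes D_j$, so that $n(a,\sigma)=a^{-Q}\int\|f\|_K^Q$. By dilation, $n(t,Y)=n(1,\Op_t\sigma)$. Replace each $D_j$ by $D_j1_{(\eps,1/\eps]}(|D_j|)$. This changes $\sigma$ by a term of operator norm $O(\eps)$ and a term of squared $L^2$ norm $O(\eps^{Q-2})$. The same holds for $\Op_t\sigma$, with the trace $t^Q\Tr$. Apply \eqref{kf} on both sides, and let $t\to0$ and then $\eps\to0$. Since $n(\cdot,\sigma)$ is continuous, the lemma follows.
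\end{proof}

\begin{lemma}\label{tail}
If $\varphi\in\cci$ and $\varphi(o)=1$, then $(1-\varphi)\odot D_j\in L_0^{Q,\infty}(\tau)$.
\end{lemma}
\begin{proof}
By \eqref{scale}, $t^Qn(t,(1-\varphi)\odot D_j)=n(1,(1-\varphi(\delta_t\cdot))\odot D_j)$. Write $D_j=g+g'$ with $g'\in L^2(\tau)$. By Lemma \ref{loc}(c), we can take $\|g\|$ so small that $\|(1-\varphi(\delta_t\cdot))\odot g\|\le1/2$ for all $t$. The contribution of $g'$ tends to $0$ in $L^2(\tau)$, by dominated convergence.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{C}(b)}
Test functions are dense in $\swq$ modulo constants. By Theorem \ref{A}, we may therefore assume $b\in\cci$. Put $Y=\sum M_{X_jb}D_j$ and $r(x,y)=b(x)-b(y)-\sum X_jb(x)(x_j-y_j)$. Comparing kernels, we find
\begin{equation}\label{Z}
Z:=[M_b,T]-Y=-\sum_jM_{X_jb}\big((1-\omega)\odot D_j\big)+\sum_{k\in\ZZ}Z_k,
\end{equation}
where $Z_k=[M_b,T_k]$ for $k<0$ and $Z_k=(r\tilde\psi_k(y^{-1}x))\odot T_k$ for $k\ge0$. The first term is in $\L^0_{Q,\infty}$ by Lemma \ref{tail}. We have $\|Z_k\|_{Q,\infty}\lesssim_{b,K}2^{-|k|}$. For $k<0$ this is Lemma \ref{loc}(a). For $k\ge0$ it is \eqref{end}, since $\beta_k^0\lesssim4^{-k}1_B$ for a fixed ball $B$. If $T_0\in L_0^{Q,\infty}(\tau)$, then every $Z_k$ lies in $\L^0_{Q,\infty}$, by Lemma \ref{loc}(a),(c). So $Z\in\L^0_{Q,\infty}$, and Lemma \ref{princ} gives \eqref{weyl}. \qed

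\subsection{Proof of necessity in Theorem \ref{C}(b)}
Assume \eqref{weyl} for all $b\in\cci$, and keep the notation \eqref{Z}. For $m\ge1$ define a norm on $\L_{2Q}$ by
\[
\|A\|_{(m)}^2=\inf_{A=A_0+A_1}\big(m^{2/Q-1}\|A_0\|_2^2+m^{1/Q}\|A_1\|_{2Q}^2\big).
\]
It depends only on the singular values of $A$. The resulting space is isometric to a quotient of $\L_2\oplus_2\L_{2Q}$. So it is uniformly convex, with a modulus independent of $m$. We have
\[
m^{1/Q}s_{2m}(A)\lesssim\|A\|_{(m)}\lesssim\|A\|_{Q,\infty},
\]
by \eqref{kf} and by cutting the singular values at the index $m$. Also $\|A\|_{(m)}\to0$ for $A$ of finite rank, and hence for $A\in\L^0_{Q,\infty}$. By Lemma \ref{princ} and \eqref{weyl}, $s_m(Y+Z)-s_m(Y)=o(m^{-1/Q})$. Therefore
\[
\|Y+Z\|_{(m)}=\|Y\|_{(m)}+o(1).
\]

Define $\varphi$ by $\varphi(y^{-1}x)=\int\chi(ux)\chi(uy)\,du$, where $\chi\in\cci$ is real and $\|\chi\|_2=1$. Let $S_\eps A=\varphi(\delta_{1/\eps}\cdot)\odot A$. This map is completely positive, unital and trace preserving, so it contracts $\|\cdot\|_{(m)}$. By Lemma \ref{tail}, $Y-S_\eps Y\in\L^0_{Q,\infty}$. Since $S_\eps Z_k=0$ unless $2^{-k}\lesssim\eps$, the operator $S_\eps Z$ is within $O(\eps)$ of $\L^0_{Q,\infty}$. Hence, for every small $\eps$,
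\[
\|Y+Z/2\|_{(m)}\ge\|S_\eps(Y+Z/2)\|_{(m)}\ge\|Y\|_{(m)}-C\eps-o(1).
\]
Uniform convexity gives $\|Z\|_{(m)}\to0$, that is, $Z\in\L^0_{Q,\infty}$.

If $\Psi\in\cci$ is supported off the diagonal and $\eps$ is small, then $\Psi\odot[M_b,T]=\Psi\odot(Y-S_\eps Y+Z)\in\L^0_{Q,\infty}$. The function $\omega(y)\psi_0(y^{-1}x)$ is a finite sum of functions $\Psi(x,y)(b(x)-b(y))$ with such $\Psi$ and with $b\in\cci$. So Lemma \ref{loc}(d) gives $T_0\in L_0^{Q,\infty}(\tau)$. \qed

\section{Applications to rough kernels}\label{sApp}

\begin{proof}[Proof of Corollary \ref{rough}]
Interpolating $\lambda:L^1\to\M$ and $\lambda:L^2\to L^2(\tau)$ gives the Hausdorff--Young inequality $\|\lambda(k)\|_{p,q}\lesssim\|k\|_{p',q}$. Assume $\|\Omega\|_{p'}=1$ and put $W=\Omega^{p'}\rho^{-Q}$. In polar coordinates we find $\|W\|_{1,\infty}\lesssim1$ and $\int_{\supp\psi_k}W\lesssim1$.

For $p=Q$ we have $|z_jK|\lesssim W^{1/Q'}$ and $2^{-k}\|\psi_kK\|_{Q'}\lesssim1$. So $[K]_Q\lesssim1$ and $T_0\in L^Q(\tau)\subset L_0^{Q,\infty}(\tau)$. Theorem \ref{C} gives \eqref{weyl}. The trace formula follows, since continuous traces vanish on the closure of the finite rank operators in $\L_{1,\infty}$. For $p>Q$,
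\[
\Big|\sum c_k2^{-kQ/p}\psi_kK\Big|\lesssim\Big(\sum|c_k\psi_k|\,W^{1/p}\Big)\,W^{1/u},\qquad\frac1u=\frac1{p'}-\frac1p .
\]
The first factor has $L^p$ norm $\lesssim\|c\|_p$, and the second is bounded in $L^{u,\infty}$. So the product has $L^{p',p}$ norm $\lesssim\|c\|_p$, and $[K]_p\lesssim1$.

For sharpness, let $z'=(z_1,\dots,z_m)$ with $m\le n_1$ and $m<d$. For $0<a<m$ consider the odd homogeneous kernel
\[
K_{m,a}(z)=\operatorname{sgn}(z_d)\,|z'|^{-a}\rho(z)^{a-Q}.
\]
Its angular part is in $L^r$ when $ar<m$. Take $z^0$ on the positive $z_d$-axis with $\psi_0(z^0)>0$. Let $V=\{x\in B(o,c):|x'|<\eps\}$ with $c$ small and fixed, so that $|V|\simeq\eps^m$. Since $\psi_0K_{m,a}\gtrsim\eps^{-a}$ on $V^{-1}Vz^0$, we have for all $t>0$
\[
\eps^{-a}|V|\lesssim|V|^{-1}\inner{T_01_V,1_{Vz^0}}\le\|1_{Vz^0}T_0\|\le t+|V|^{1/2}\|T_01_{(t,\infty)}(|T_0|)\|_2 .
\]
Take $t=\eta|V|^{1/p}$. If $T_0\in L^{p,\infty}(\tau)$, the right side is $O(|V|^{1/p})$, and so $a\le m/p'$. If $T_0\in L^{p,\infty}_0(\tau)$, we let $\eps\to0$ and then $\eta\to0$, and get $a<m/p'$. Given $1\le r<p'$, choose $1/p'<a<1/r$. Then $K_{1,a}$ has angular part in $L^r$, but $[K_{1,a}]_p=\infty$.
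\end{proof}

For $p=Q$ the failure is complete. By Theorem \ref{C}(a), the last kernel has no commutator in $\L_{Q,\infty}$ with nonconstant $b$.

\begin{remark}
On every non-abelian $\GG$, the condition in Theorem \ref{C}(b) is a real restriction. Take $K=K_{n_1,a}$ with $a=n_1/Q'$. Both $\psi_0K$ and $z_jK$ lie in $L^{Q',\infty}$, so $[K]_Q<\infty$. But $T_0\notin L_0^{Q,\infty}(\tau)$, by the computation above. Thus $\|[M_b,T]\|_{Q,\infty}\simeq\|\nabla b\|_Q$, while \eqref{weyl} fails for some $b\in\cci$.

On $\RR^d$ this cannot happen. There $\psi_0=\sum_j(z_j|z|^{-2}\psi_0)z_j$. So $[K]_d\simeq\max_j\|D_j\|_{d,\infty}$, and for homogeneous $K$ the condition on $T_0$ follows from Lemma \ref{tail}. The endpoint upper bound in Theorem \ref{A} is then the case $p=d$ of Frank's estimate \cite{Fr}.
\end{remark}

\section{Appendix: Littlewood--Paley estimates}

Fix $\phi\in\cci$ with $\int\phi=1$ and $\int z_j\phi=0$ for $j\le n_1$. For a test function $\theta$, write $\theta_k=2^{kQ}\theta(\delta_{2^k}\cdot)$. Put $b_k=b*\phi_k$ and $\Delta_k=b_{k+1}-b_k$. With $F^{[k]}(x)=\sup_{B(x,2^{3-k})}|F|$, let
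\[
a_k'=\Delta_k^{[k]}+2^{-k}(\nabla\Delta_k)^{[k]}+\sum_{2\le|\alpha|\le N_0}2^{-k|\alpha|}(X^\alpha b_k)^{[k]},\qquad a_k=a_k'+2^{-k}(\nabla b_k)^{[k]}.
\]

\begin{lemma}\label{LP}
We have $\sum_k2^{kQ}\|a_k\|_p^p\lesssim\|b\|_{B_p}^p$ and
\[
\Big\|\sup_k2^ka_k\Big\|_Q+\Big\|\Big(\sum_k4^k(a_k')^2\Big)^{1/2}\Big\|_Q\lesssim\|\nabla b\|_Q .
\]
\end{lemma}
\begin{proof}
Each term is bounded by finitely many functions $(b*\theta_k)^{[k]}$ with $\theta\in\cci$ and $\int\theta=0$. For the terms of $a_k'$ we also have $\int z_j\theta=0$. Such a function is at most $C\inner{|b-b(x)|}_{B(x,C2^{-k})}$ at $x$. H\"older's inequality and summation in $k$ give the first estimate.

Next, $\theta$ is a Euclidean divergence of test functions. Each $\partial_i$ is a combination of right-invariant fields with polynomial coefficients. These fields are generated by the horizontal right-invariant fields $Y_1,\dots,Y_{n_1}$. Taking transposes, we get $\theta=\sum_jY_j\theta^j$ with $\theta^j\in\cci$ and $\int\theta^j=-\int z_j\theta$. Therefore
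\[
2^k\,b*\theta_k=\sum_jX_jb*\theta_k^j .
\]
This gives $2^ka_k\lesssim\mathbf M(\nabla b)$. The local Sobolev inequality gives $F^{[k]}\lesssim\sum_{|\alpha|\le N_0}2^{-k|\alpha|}\mathbf M(X^\alpha F)$. The square function bound now follows from the Fefferman--Stein maximal inequality and the Littlewood--Paley inequality $\|(\sum_k|f*\vartheta_k|^2)^{1/2}\|_Q\lesssim\|f\|_Q$. The latter holds for test functions $\vartheta$ of integral zero, and we apply it to $\vartheta=X^\alpha\theta^j$.
\end{proof}

\begin{lemma}\label{atom}
Let $p>Q$. If $\|f_k\|_p+2^{-k}\|\nabla f_k\|_p\le2^{-kQ/p}c_k$ and $\sum f_k$ converges almost everywhere, then $\|\sum f_k\|_{B_p}\lesssim\|c\|_{\ell^p}$.
\end{lemma}
\begin{proof}
If $\rho(w)\simeq2^{-j}$, then $2^{jQ/p}\|f_k(\cdot\,w)-f_k\|_p\lesssim\min(1,2^{k-j})2^{(j-k)Q/p}c_k$. Since $0<Q/p<1$, Young's inequality on $\ZZ$ finishes the proof.
\end{proof}

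\end{document}
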